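# A short proof of Knop's theorem on automorphisms of multiplicity free manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Knop proved that the automorphisms of a multiplicity free Hamiltonian manifold form an abelian sheaf on its momentum polytope, with no higher cohomology. This is the global half of the proof of Delzant's conjecture. We give a shorter proof which works directly in the local normal form and uses neither spherical varieties nor group schemes. Rescaling reduces every local automorphism to an element of a compact torus, and the elements that occur are found by linear algebra in a module of covariants.

## 1. Introduction

Let $K$ be a compact connected Lie group and $M$ a connected Hamiltonian $K$-manifold with moment map $m$. For $y\in M$ let $\psi(y)$ be the point where the orbit $Km(y)$ meets a fixed Weyl chamber. If $M$ is compact, then $\mathcal P=\psi(M)$ is a convex polytope [Kir], and $M$ is called *multiplicity free* if every fiber of $\psi$ is a single orbit. Delzant classified these manifolds when $K$ is a torus [De]. He conjectured that in general they are determined by $\mathcal P$ and the principal isotropy group.

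Knop [Kn5] proved the conjecture in two steps. The local step, derived from a theorem of Losev [Los], says that manifolds with the same invariants are isomorphic over small open subsets of $\mathcal P$. The global step concerns the sheaf $\mathcal A$ whose sections over $U\subseteq\mathcal P$ are the automorphisms of $M_U=\psi^{-1}(U)$, that is, the equivariant symplectomorphisms preserving $m$. It is the main result of [Kn5]:

**1.1. Theorem** (Knop). *For every compact, or more generally convex, multiplicity free manifold, the groups $\mathcal A(U)$ are commutative, and $H^i(\mathcal P,\mathcal A)=0$ whenever $i\ge1$.*

The purpose of this note is to give a simpler proof. Over the interior of $\mathcal P$ there acts a torus $A$, and every automorphism is locally the time-one map of a function of $\psi$. This function need not be smooth on $M$. Let $\mathcal G$ be the sheaf of all functions arising in this way, and $\mathcal C$ the subsheaf of smooth ones. Then $\mathcal A$, $\mathcal G$ and $\mathcal G/\mathcal C$ have the same higher cohomology. We prove two local facts:

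* The elements of $A$ which act smoothly near a given orbit form the common kernel of a set of simple roots (sections 3 and 4).
* Every germ of $\mathcal G$ is the sum of a smooth function and a linear one (section 5).

It follows that $\mathcal G/\mathcal C$ is a sum of constant sheaves on faces of $\mathcal P$, which proves the theorem (section 6). Section 7 recalls the applications. Losev's theorem enters only there.

We end with a comparison to earlier work. The proof in [Kn5] complexifies the local model to the cotangent bundle of a spherical variety, and imports its Weyl group and a group scheme action from [Kn1], [Kn2], [Kn3]. It proves an extension property for the group scheme. It returns to smooth maps through formal completions, using theorems of Schwarz, Magid, Malgrange and Bierstone–Milman. It also patches the local root systems into a global one. The sequel [Kn6] reworks the patching and the cohomology computation, but takes the description of the automorphisms from [Kn5]. Of all these tools we use only Schwarz's theorem. We do not recover the group scheme action or the global root system, which Theorem 1.1 turns out not to need.

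Several ideas are borrowed. Theorems 3.1 and 4.1 are real counterparts of results in [Kn1] and [Kn3], although we prove them from scratch. In particular, Lemma 3.2 imitates Knop's sections of the cotangent bundle [Kn1], [Kn2], and reading off roots in codimension one is the method of [Kn3]. The simple connectivity argument in section 3 goes back to Panyushev [Pan]. The rescaling argument adapts one used by Miranda and Zung for integrable systems [MZ, §3]. The exponential sequence is familiar from the toric case [LT], and constant sheaves on faces already appear in [Kn5, §10]. The saving comes from rescaling: after it, only single elements of $A$ have to be studied, rather than smooth maps into $A$.

**Notation:** An invariant scalar product $(\,,\,)$ identifies $\mathfrak k^*$ with $\mathfrak k$. It is extended bilinearly to $\mathfrak g=\mathfrak k_{\mathbb C}$, and $\xi\mapsto\bar\xi$ is conjugation with respect to $\mathfrak k$. The Weyl group of $K$ is $W_K$. Signs are chosen so that $(m,\xi)$ generates the flow $\exp(\tau\xi)$. Hermitian products $\langle\,,\,\rangle$ are linear in the first argument.

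## 2. The principal part and the local model

This section collects standard material.

**2.1. Definition.** $M$ is *convex multiplicity free* if $\mathcal P$ is convex and $\psi$ induces a homeomorphism $M/K\to\mathcal P$.

This is the class treated in [Kn5], with convexity in the form of [Kn4, Thm. 2.2]. It contains the compact multiplicity free manifolds, and $\mathcal P$ is always locally polyhedral [Kn4, Cor. 2.8]. We fix such an $M$ and identify invariant functions on $M$ with functions on $\mathcal P$. A map defined on a dense subset of $M$ is *smooth over* $b\in\mathcal P$ if it extends smoothly to a neighborhood of the orbit $\psi^{-1}(b)$.

Let $\mathcal P^0$ be the relative interior of $\mathcal P$, and put $U^0=U\cap\mathcal P^0$. All points of $\mathcal P^0$ have the same stabilizer $L\subseteq K$. By the principal cross-section theorem [LMTW, §3], $\Sigma=m^{-1}(\mathcal P^0)$ is a symplectic submanifold, $M^0=K\times^L\Sigma$ is open and dense in $M$, and $L$ acts on $\Sigma$ through a torus $A=L/L_0$, where $L_0$ is the kernel of the action. The fibers of $m:\Sigma\to\mathcal P^0$ are single $A$-orbits. Hence $\Sigma$ is toric, and since $\mathcal P^0$ has no boundary points, $\Sigma\to\mathcal P^0$ is a principal $A$-bundle [De].

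The linear space $\mathfrak a$ parallel to $\mathcal P$ is the orthogonal complement of $\mathfrak l_0$ in $\mathfrak l$. We identify it with the Lie algebra of $A$. Let $\Gamma\subseteq\mathfrak a$ be the kernel of $\exp:\mathfrak a\to A$, and let $\Lambda\subseteq\mathfrak a$ be the character lattice, with $(\exp\xi)^\chi=e^{i(\chi,\xi)}$.

The torus $A$ acts on $M^0$ by $t\cdot[k,y]=[k,ty]$, with moment map $\psi$. So a smooth real function $f$ on $U^0$ has the time-one map
$$\Phi_f(y)=\exp\big(\nabla f(\psi(y))\big)\cdot y .$$
We define:

* $\mathcal G(U)$: the group of those $f$ for which $\Phi_f$ extends to an automorphism of $M_U$. By density, it is enough that $\Phi_f$ and $\Phi_{-f}$ extend smoothly.
* $\mathcal C(U)=C^\infty(M_U)^K$. This is a subgroup of $\mathcal G(U)$, since the flow of an invariant function preserves $m$ and is therefore complete.
* $A_b$: the group of $t\in A$ such that $t$ and $t^{-1}$ are smooth over $b$.

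**2.2. Lemma.** *The groups $\mathcal A(U)$ are commutative, and $f\mapsto\Phi_f$ gives an exact sequence of sheaves*
$$0\to(\mathbb R\oplus\Gamma)_{\mathcal P}\to\mathcal G\to\mathcal A\to1 .$$

*Proof:* An automorphism of $M_U$ is determined by its restriction to $\Sigma$, where it is multiplication by a smooth map $u:U^0\to A$. This gives commutativity. If $U$ is convex, then so is $U^0$, and $u=\exp\theta$ with $\theta:U^0\to\mathfrak a$. Read $\theta$ as a 1-form. In action-angle coordinates one sees that $u$ changes the symplectic form by $\pm m^*d\theta$. Hence $\theta=\nabla f$ for some $f$. Finally, $\Phi_f$ is the identity exactly when $f$ is affine with gradient in $\Gamma$. ∎

Now fix $a\in\mathcal P$. For a small neighborhood $U$ of $a$, the cross-section theorem [LMTW, §3] gives $M_U=K\times^{K_a}M'$, where $M'=m^{-1}(K_aU)$ is a Hamiltonian manifold for the connected group $K_a$. Passing to $M'$ changes none of $A$, $A_b$, $\mathcal G$, $\mathcal C$. As $a$ is central in $\mathfrak k_a$, we can subtract it from the moment map. So in local questions we may assume $a=0$.

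The slice theorem ([GS], [Sja, Thm. 6.3]) then identifies a neighborhood of the orbit $m^{-1}(0)=K/H$ with a neighborhood of the zero section in the *local model*
$$\mathsf M=K\times^HV,\qquad V=\mathfrak h^\perp\oplus S,\qquad m[k,\eta,s]=k\big(\eta+m_S(s)\big).$$
Here $S$ is a unitary $H$-module, normalized so that $(m_S(s),\xi)=i\langle\xi s,s\rangle$ for $\xi\in\mathfrak h$. The symplectic form $\omega$ comes from reducing $T^*K\times S$ by $H$.

The scalings $\kappa_r[k,\eta,s]=[k,r^2\eta,rs]$ multiply $\omega$, $m$ and $\psi$ by $r^2$, and they move any point into the given neighborhood. Hence $\psi$ separates the orbits of $\mathsf M$, and its image is the cone $\mathcal Q=\mathbb R_{\ge0}\mathcal P$. Also $m$ is proper, being homogeneous and nonzero off the zero section. So $\mathsf M$ is convex multiplicity free, and it agrees with $M$ over a neighborhood of $0$.

The word *homogeneous* always refers to $\kappa_r$. By Taylor's formula, a smooth homogeneous function near $0\in V$ is a polynomial.

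Finally, choose a unitary $K$-module containing a vector $x_0$ with stabilizer $H$, and another containing $S$ as an $H$-submodule. Then
$$\iota=(\iota',\iota'',m),\qquad \iota'[k,\eta,s]=kx_0,\qquad\iota''[k,\eta,s]=ks,$$
is an equivariant closed embedding of $\mathsf M$ into a unitary $K$-module. Its components are homogeneous of degrees $0$, $1$, $2$.

## 3. Invariants of the local model

Put $I=\mathbb C[V]^H$ and $B=\mathbb C[\mathfrak a]$. We regard both as rings of functions on $\mathcal Q=V/H$.

**3.1. Theorem.** *There is a finite group $W\subseteq O(\mathfrak a)$, in which the points of $\mathcal Q^0$ have trivial stabilizers, such that:*

*i) $I=B^W$.*

*ii) Under the resulting morphism $q:V_{\mathbb C}\to\mathfrak a_{\mathbb C}/W$, closed subvarieties of codimension $\ge2$ have preimages of codimension $\ge2$.*

*iii) $W$ is generated by reflections.*

We first construct an affine section. The polynomial map $m|_V$ extends to $m:V_{\mathbb C}\to\mathfrak g$.

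**3.2. Lemma.** *Let $v\in V$ with $\lambda_0=m(v)\in\mathcal Q^0$. There is an affine map $j:\mathfrak a_{\mathbb C}\to V_{\mathbb C}$ with $j(\lambda_0)=v$ and $P(m(j(\lambda)))=P(\lambda)$ for all invariant polynomials $P$ on $\mathfrak g$.*

*Proof:* Let $\mathfrak g_c$ be the $ic$-eigenspace of $\operatorname{ad}\lambda_0$, and put $\mathfrak u=\bigoplus_{c>0}\mathfrak g_c$. Write $v=(\eta,s)$ and $V_{\mathbb C}=\mathfrak h^\perp_{\mathbb C}\oplus S\oplus\bar S$. If the $S$-coordinate is frozen at $s$, then $m$ becomes a linear map $\ell:\mathfrak h_{\mathbb C}^\perp\oplus\bar S\to\mathfrak g$. The orthogonal space of its image is $\{\xi\in\mathfrak h_{\mathbb C}\mid\xi s=0\}$. We claim that
$$\mathfrak a_{\mathbb C}\subseteq\operatorname{im}\ell+\mathfrak u .$$

Let $\xi$ be orthogonal to the right-hand side. Then $\xi\in\mathfrak h_{\mathbb C}$, $\xi s=0$, and $\xi=\sum_{c\ge0}\xi_c$ with $\xi_c\in\mathfrak g_c$. The adjoint of $\xi$ on $S$ is $-\bar\xi$, so
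$$i\sum_c c\,|\xi_c|^2=(\lambda_0,[\xi,\bar\xi])=i\langle[\xi,\bar\xi]s,s\rangle=-i\,|\bar\xi s|^2 .$$
Hence $\xi\in\mathfrak g_0$ and $\bar\xi s=0$. The real and imaginary parts of $\xi$ therefore kill $s$ and $\lambda_0$, and so also $\eta=\lambda_0-m_S(s)$. They lie in the isotropy algebra $\mathfrak l_0$ of $v$, which is orthogonal to $\mathfrak a$. This proves the claim.

Choose a linear map $j_0:\mathfrak a_{\mathbb C}\to\mathfrak h^\perp_{\mathbb C}\oplus\bar S$ with $\ell(j_0(\lambda))\in\lambda+\mathfrak u$, and put $j(\lambda)=v+j_0(\lambda-\lambda_0)$. Then $m(j(\lambda))\in\lambda+\mathfrak u$. An invariant polynomial is constant on $\lambda+\mathfrak u$, since $\exp(i\tau\operatorname{ad}\lambda_0)$ contracts this space to $\lambda$ as $\tau\to\infty$. ∎

*Proof of Theorem 3.1:* *i)* Let $F\in I$ and write $F=g\circ\psi$. Since $\psi:V\cap\mathsf M^0\to\mathcal Q^0$ is a real analytic submersion, $g$ is analytic on $\mathcal Q^0$. Fix $\lambda_0\in\mathcal Q^0$. After changing the base point of $K/H$, we have $\lambda_0=m(v)$ with $v\in V$.

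Extend $\psi$ and $g$ holomorphically near $v$ and $\lambda_0$. The identities $F=g\circ\psi$ and $P\circ m=P\circ\psi$ persist. By Lemma 3.2, for $\lambda$ near $\lambda_0$ we get $\psi(j(\lambda))=w\lambda$ with some $w\in W_K$. By continuity $w$ fixes $\lambda_0$. It is then represented in $L$, so it fixes $\mathfrak a$ pointwise. Thus $g=F\circ j$ near $\lambda_0$, hence on all of $\mathcal Q$. This shows $I\subseteq B$.

Let $\widetilde W$ be the group induced on $\mathfrak a$ by its normalizer in $W_K$. As just seen, the points of $\mathcal Q^0$ have trivial stabilizers in $\widetilde W$. The ring $I$ contains all restrictions $P|_{\mathfrak a}$, and $B$ is integral over these. They separate generic $\widetilde W$-orbits, so they generate the field $\mathbb C(\mathfrak a)^{\widetilde W}$. By Galois theory, the fraction field of $I$ is $\mathbb C(\mathfrak a)^W$ for a subgroup $W\subseteq\widetilde W$. As $I$ is integrally closed, $I=B^W$.

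For the other two parts we note that
$$I=\mathbb C[V]^{H^\circ},\tag{3.1}$$
where $H^\circ$ is the identity component. Indeed, the finite cover $K\times^{H^\circ}V$ of $\mathsf M$ is connected and has a proper moment map. So its $\psi$-fibers are connected [LMTW, Thm. 1.1]. Being finite unions of orbits, they are single orbits. Thus $H^\circ$ and $H$ have the same orbits in $V$.

*ii)* Let $Z$ have codimension $\ge2$. After adding its complex conjugate, we find real invariants $F,F'$ which vanish on $Z$ and whose common zero set in $\mathfrak a_{\mathbb C}/W$ has codimension $\ge2$. Let $d$ be their greatest common divisor in $\mathbb R[V]$. The compact connected group $H^\circ$ preserves the real line $\mathbb Rd$, so it fixes $d$. By (3.1), $d$ is a common divisor of $F$ and $F'$ in $I$, hence a constant. So $F,F'$ are coprime in $\mathbb C[V]$, and both vanish on $q^{-1}(Z)$.

*iii)* Let $W'\subseteq W$ be generated by the reflections in $W$. Let $Z\subseteq\mathfrak a_{\mathbb C}/W$ be the image of those fixed spaces of elements of $W$ which have codimension $\ge2$. Outside $Z$, the map $\mathfrak a_{\mathbb C}/W'\to\mathfrak a_{\mathbb C}/W$ is an unramified covering. By *ii)*, $V_{\mathbb C}\setminus q^{-1}(Z)$ is simply connected. So on this set $q$ lifts to a holomorphic map $q'$ into $\mathfrak a_{\mathbb C}/W'$. We choose the lift which agrees with $\psi$ at the real points near some $v\in V\cap\mathsf M^0$.

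Let $g\in B^{W'}$. The function $F=g\circ q'$ satisfies a monic equation over $I$. It therefore extends to an entire function of polynomial growth, that is, to a polynomial. Near $v$ in $V$ it equals $g\circ\psi$, so it is killed by $\mathfrak h$. By (3.1) we get $F\in I$, whence $g\in B^W$. Thus $W'=W$. ∎

## 4. Constant automorphisms

We stay in the local model and determine the groups $A_b$.

**4.1. Theorem.** *There is a root system $\Delta\subseteq\Lambda$ with Weyl group $W$, and a set $\Pi$ of simple roots which are nonnegative on $\mathcal Q$, such that for all $b\in\mathcal Q$:*

*i) A polynomial $g\in B$ is smooth over $b$ if and only if it is $W_b$-invariant.*

*ii) $A_b=\{t\in A\mid t^\alpha=1\text{ for all }\alpha\in\Pi\text{ with }(\alpha,b)=0\}$.*

By Chevalley's theorem, $B$ is free over $I$, and $I=\mathbb C[F_1,\dots,F_n]$ with real $F_\nu$ and $n=\dim\mathfrak a$. Since $\mathfrak a_{\mathbb C}/W_c\to\mathfrak a_{\mathbb C}/W$ is a local isomorphism at $c$, we have:

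(4.1) Near any $c\in\mathfrak a_{\mathbb C}$, a $W_c$-invariant holomorphic function is a holomorphic function of $F_1,\dots,F_n$.

Let $E$ be a unitary $K$-module. Let $N$ be the $I$-module of *covariants*, that is, of equivariant maps $\mathsf M\to E$ which are polynomial on $V$. It is finitely generated. We use Schwarz's theorem [Sch] in its form for equivariant maps [Po]: *every smooth $H$-equivariant map $V\to E$ is a finite sum $\sum c_je_j$, where $e_j\in N$ and the $c_j$ are smooth functions of $F_1,\dots,F_n$.*

Put $\mathbb F=\mathbb C(\mathfrak a)$ and $\widetilde N=\mathbb F\otimes_IN$, with $W$ acting on the first factor. If covariants $e_j$ are linearly independent over $I$, then their Gram determinant is a nonzero element of $I$. Otherwise a kernel vector $(c_j)$ with entries in $I$ would give $|\sum c_je_j|^2=0$. So the $e_j$ are pointwise independent on a dense open set. We may therefore regard the elements of $\widetilde N$ as equivariant maps on dense open subsets of $\mathsf M^0$, and a nonzero element is nonzero on a dense set.

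For an irreducible subvariety $Y\subseteq\mathfrak a_{\mathbb C}$, let $B_Y$ be its local ring, $W_Y$ its pointwise stabilizer, and $N_Y=B_YN\subseteq\widetilde N$. The letter $D$ always denotes an irreducible hypersurface.

**4.2. Lemma.** *Let $b\in\mathcal Q$.*

*i) $N_b=\bigcap_{D\ni b}N_D$.*

*ii) An element $e\in\widetilde N$ is smooth over $b$ if and only if it lies in $N_b$ and is $W_b$-invariant.*

*Proof:* *i)* Let $e$ lie in the intersection, and let $J=\{g\in B\mid ge\in BN\}$. The greatest common divisor of $J$ does not vanish at $b$. After multiplying $e$ by it, we may assume that the zero set of $J$ has codimension $\ge2$. The same then holds for $J\cap I$. Write $e=\sum g_je_j$, where the $g_j$ form a basis of $B$ over $I$ and $e_j\in\mathbb F^WN$. Then $(J\cap I)e_j\subseteq N$. By Theorem 3.1 *ii)*, the $e_j$ are rational maps on $V_{\mathbb C}$ which are regular outside codimension two. So they lie in $N$, and $e\in N_b$. The other inclusion is clear.

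*ii)* If $e\in N_b$ is $W_b$-invariant, averaging gives $e=\sum c_je_j$ with $e_j\in N$ and $W_b$-invariant $c_j\in B_b$. By (4.1), $e$ is smooth over $b$.

Conversely, let $e$ be smooth over $b$. An invariant cut-off and Schwarz's theorem give $e=\sum c_je_j$ near $\psi^{-1}(b)$, where $e_j\in N$ and the $c_j$ are $W$-invariant smooth functions on $\mathfrak a$. Write this equation in an $\mathbb F$-basis of $\widetilde N$ taken from $N$, and clear denominators by an element of $I$. The result is a linear system for the $c_j$, with coefficients in $I$ and right-hand sides in $B$, valid near $b$ in $\mathcal Q$.

Since $\mathcal Q$ is the closure of its interior in $\mathfrak a$, the Taylor series of the $c_j$ at $b$ solve the same system. They are $W_b$-invariant, hence so is $e$. By faithful flatness, a linear system which is solvable in the completion of $B_b$ is solvable in $B_b$. So $e\in N_b$. ∎

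The case $E=\mathbb C$ is Theorem 4.1 *i)*. From now on $E$ is the target of the embedding $\iota$, so that $\iota\in N$.

The torus $A$ acts on equivariant maps $e:\mathsf M^0\to E$ by $(te)(y)=e(t\cdot y)$. Such a map sends $\Sigma$ into the $A$-module $E^{L_0}$. It is therefore a finite sum $\sum_{\chi\in\Lambda}e_\chi$ with $te_\chi=t^\chi e_\chi$. Since $t\iota=\iota$ forces $t=1$:

(4.2) The characters $\chi$ with $\iota_\chi\ne0$ generate $\Lambda$.

**4.3. Lemma.** *i) The torus $A$ acts $\mathbb F$-linearly on $\widetilde N$.*

*ii) The group $W$ preserves $\Lambda$, hence acts on $A$, and $w(te)=w(t)\,w(e)$.*

*iii) If $\xi\in\mathfrak a$ is fixed by $W_D$, then $\exp\xi$ preserves $N_D$.*

*Proof:* For real $F\in I$, let $\partial_F$ be the derivative along the Hamiltonian vector field of $F$. It maps $N$ to itself, because Poisson brackets of smooth homogeneous functions are smooth and homogeneous. It kills functions of $\psi$. So it is an $\mathbb F$-linear operator on $\widetilde N$ which commutes with $W$. The formula for the flow in section 2 gives
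$$\partial_Fe_\chi=i(\chi,\nabla F)\,e_\chi .$$

Take $F=\frac12|m|^2$. The eigenvalues are then the linear functions $i(\chi,\cdot)$, which are distinct elements of $\mathbb F$. By Lagrange interpolation, $e\in\widetilde N$ implies $e_\chi\in\widetilde N$. This proves *i)*. Moreover $w\in W$ maps the eigenspace for $\chi$ to the eigenspace for $w\chi$. Together with (4.2), this proves *ii)*.

For *iii)*, write $\xi=\sum c_\nu\nabla F_\nu$ with unique $c_\nu\in\mathbb F$. Apply (4.1) to the function $(\xi,\cdot)$ at a general point of $D$. It shows that $c_\nu\in B_D$. So the operator $\sum c_\nu\partial_{F_\nu}$ preserves $N_D$. It multiplies $e_\chi$ by the constant $i(\chi,\xi)$. Hence $\exp\xi$ acts as a polynomial in this operator with complex coefficients. ∎

*Proof of Theorem 4.1 ii):* Put $A(Y)=\{t\in A^{W_Y}\mid tN_Y=N_Y\}$. We claim that
$$A_b=A(b)=\bigcap_{D\ni b}A(D).\tag{4.3}$$
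If $t\in A(b)$, then the maps $t^{\pm1}\iota$ lie in $N_b$ and are $W_b$-invariant. So they are smooth over $b$. As $\iota$ is a closed embedding, $t\in A_b$.

Conversely, if $t\in A_b$, then $t^{\pm1}e$ is smooth over $b$ for every $e\in N$. Lemma 4.2 *ii)* gives $tN_b=N_b$. It also gives $w(t)\iota=w(t\iota)=t\iota$ for $w\in W_b$, so $w(t)=t$. This proves the first equality. The second follows from Lemma 4.2 *i)*, since $W_b$ is generated by reflections.

If $D$ is not a mirror of $W$, then $W_D=1$, and $A(D)=A$ by Lemma 4.3 *iii)*. If $D$ is the mirror of a reflection $\sigma$, the same lemma gives
$$(A^\sigma)^\circ\subseteq A(D)\subseteq A^\sigma .$$
So $A(D)$ is a closed subgroup of codimension one. It is the kernel of a nonzero character $\alpha_D$ orthogonal to $D$, unique up to sign. For $\chi\in\Lambda$, the character $\chi-\sigma\chi$ is trivial on $A^\sigma$, so it lies in $\mathbb Z\alpha_D$. Also $wA(D)=A(wD)$. Hence the $\pm\alpha_D$ form a root system $\Delta$ with Weyl group $W$.

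By (4.3), $A_b$ is the common kernel of the roots orthogonal to $b$. The convex set $\mathcal Q^0$ meets no mirror, so $\mathcal Q$ lies in a closed chamber. Let $\Pi$ be the corresponding simple roots. Every root orthogonal to $b\in\mathcal Q$ is an integral combination of simple roots orthogonal to $b$. ∎

**Example:** Let $K=SO(3)$ act on $\mathsf M=T^*S^2$, with points $(x,p)$. Then $\psi=|p|$ and $W=\{\pm1\}$. The circle $A$ acts by the unit speed geodesic flow, which transforms the covariant $x$ into $x\cos\theta+|p|^{-1}p\sin\theta$. The pole at $\psi=0$ disappears only for $\sin\theta=0$, and $A_0$ consists of the identity and the antipodal map.

## 5. Rescaling

We now reduce arbitrary automorphisms of $M$ to constant ones.

**5.1. Theorem.** *Let $a\in\mathcal P$. Every germ $f\in\mathcal G_a$ has the form $f=h+(\xi,\cdot)$ with $h\in\mathcal C_a$, $\xi\in\mathfrak a$ and $\exp\xi\in A_a$.*

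*Proof:* We work in the local model, with $a=0$ and $U$ a small ball in $\mathcal Q$ centered at $0$. Let $\varphi=\Phi_f$. For $0<r\le1$ the map $\varphi_r=\kappa_r^{-1}\varphi\kappa_r$ is an automorphism of $\mathsf M_U$, and
$$\iota\circ\varphi_r=\big(\iota'\varphi\kappa_r,\ r^{-1}\iota''\varphi\kappa_r,\ m\big).$$
The map $\iota''\varphi\kappa_r$ vanishes for $r=0$, since $\varphi$ preserves the zero section. So $\varphi_r$ extends to a smooth family on $[0,1]\times\mathsf M_U$. The same applies to $\varphi^{-1}$, so $\varphi_0$ is an automorphism too. Let $u_r:U^0\to A$ be the map by which $\varphi_r$ acts.

We show that $u_0$ is constant. Letting $r\to0$ in $\kappa_\rho^{-1}\varphi_r\kappa_\rho=\varphi_{\rho r}$, we see that $\varphi_0$ commutes with scaling. Hence $\varphi_0^*$ preserves the space of covariants of degree $\le2$. This space is finite dimensional and contains $\iota$. So $p(\varphi_0^*)\iota=0$ for some nonzero polynomial $p\in\mathbb C[z]$. This means $p(u_0^\chi)\,\iota_\chi=0$ for all $\chi$. If $\iota_\chi\ne0$, then $u_0^\chi$ takes finitely many values on the connected set $U^0$, so it is constant. By (4.2), $u_0$ is a constant $\exp\xi$, which lies in $A_0$.

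Next let $X_r$ be the vector field generating the isotopy $\varphi_r$. The 1-form $\omega(X_r,\cdot)$ is closed and invariant. It vanishes on vectors tangent to the $K$-orbits, because $X_r$ preserves $m$. In particular its pull-back to the zero section is zero. Integrating it along the paths $\rho\mapsto\kappa_\rho y$, $0\le\rho\le1$, we obtain invariant Hamiltonians $h_r$ for $X_r$ which are smooth in $(r,y)$.

Then $u_r^{-1}\dot u_r=\nabla h_r$, so $u_1=\exp(\xi+\nabla h)$ with $h=\int_0^1h_r\,dr\in\mathcal C(U)$. By Lemma 2.2, $f-h-(\xi,\cdot)$ is affine with gradient in $\Gamma$. We absorb it into $h$ and $\xi$. ∎

## 6. The cohomology of the automorphism sheaf

The results of the last two sections combine as follows.

**6.1. Theorem.** *There is a locally finite family of closed faces $\mathcal P_\alpha$ of $\mathcal P$, indexed by certain characters $\alpha\in\Lambda$, such that*
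$$\mathcal G/\mathcal C\cong\bigoplus_\alpha\mathbb Z_{\mathcal P_\alpha}.$$

*Proof:* Let $\Pi$ be the set of simple roots of a local model at $a$. For $b\in\mathcal P$ near $a$ put
$$\Pi_b=\{\alpha\in\Pi\mid(\alpha,b-a)=0\}.\tag{6.1}$$
This set depends only on $b$. Indeed, by Theorem 4.1 its Weyl group is determined by the polynomials $g$ for which $g(\psi-b)$ is smooth over $b$, and the lattice $\mathbb Z\Pi_b$ is the annihilator of $A_b$. The elements of $\Pi_b$ are the primitive vectors of this lattice which are inward normal to the walls of the chamber containing $\mathcal P-b$.

For $\alpha\in\bigcup_b\Pi_b$ put $\mathcal P_\alpha=\{b\in\mathcal P\mid\alpha\in\Pi_b\}$. Since $\alpha$ is nonnegative on $\mathcal P-b$ for such $b$, this set lies in the face of $\mathcal P$ on which $(\alpha,\cdot)$ is minimal. By (6.1) it is open and closed in that face. The face is convex, so it equals $\mathcal P_\alpha$. Local finiteness also follows from (6.1).

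By Theorems 5.1 and 4.1 *ii)*, the stalk $\mathcal G_b$ consists of the functions $h+(\xi,\cdot)$ with $h\in\mathcal C_b$ and $(\alpha,\xi)\in2\pi\mathbb Z$ for all $\alpha\in\Pi_b$. By Theorem 4.1 *i)*, such a function lies in $\mathcal C_b$ exactly when all these numbers vanish. As $\Pi_b$ is linearly independent, the map
$$h+(\xi,\cdot)\longmapsto\big((\alpha,\xi)/2\pi\big)_{\alpha\in\Pi_b}$$
induces an isomorphism $\mathcal G_b/\mathcal C_b\to\mathbb Z^{\Pi_b}$. A decomposition $f=h+(\xi,\cdot)$ at $b$ remains valid at nearby points. So these maps define an isomorphism of sheaves. ∎

*Proof of Theorem 1.1:* Commutativity is part of Lemma 2.2. Constant sheaves on convex sets have no higher cohomology. Neither has $\mathcal C$, since it admits partitions of unity. So Lemma 2.2 and Theorem 6.1 give, for $i\ge1$,
$$H^i(\mathcal P,\mathcal A)\cong H^i(\mathcal P,\mathcal G)\cong H^i(\mathcal P,\mathcal G/\mathcal C)\cong\prod_\alpha H^i(\mathcal P_\alpha,\mathbb Z)=0 .\qquad∎$$

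## 7. Uniqueness and gluing

For completeness we recall how the applications follow. The arguments in this section are those of [Kn5].

**7.1. Corollary.** *i) Convex multiplicity free manifolds with the same image $\mathcal P$ which are isomorphic locally over $\mathcal P$ are isomorphic.*

*ii) Let a convex subset $\mathcal P$ of the Weyl chamber be covered by relatively open convex sets $U_\nu$. Let $M_\nu$ be convex multiplicity free manifolds with images $U_\nu$ which are locally isomorphic over the intersections. Then there is a convex multiplicity free $M$ with image $\mathcal P$ and $M_{U_\nu}\cong M_\nu$.*

*Proof:* *i)* The local isomorphisms form an $\mathcal A$-torsor, and $H^1(\mathcal P,\mathcal A)=0$.

*ii)* The objects $A$, $\mathcal G$, $\mathcal C$ and $\Pi_b$ depend only on local isomorphism types, so they are defined on all of $\mathcal P$. Section 6 uses only their local description. Hence $\mathcal A=\mathcal G/(\mathbb R\oplus\Gamma)$ has no higher cohomology on $\mathcal P$ or on its convex open subsets. By *i)* we can choose isomorphisms over the sets $U_\mu\cap U_\nu$. Their failure to agree on triple intersections is a Čech 2-cocycle with values in $\mathcal A$. It is a coboundary by Leray's theorem, so the isomorphisms can be corrected to glue. ∎

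Delzant's conjecture needs two further published results.

* (Brion [Bri]; see also [Sja].) If the model $\mathsf M$ is multiplicity free, then $X=K_{\mathbb C}\times^{H_{\mathbb C}}S$ is a smooth affine spherical variety, and the highest weights of $\mathbb C[X]$ form the monoid $\mathcal Q\cap\Lambda$.
* (Losev [Los].) A smooth affine spherical variety is determined up to equivariant isomorphism by its monoid of highest weights.

**7.2. Corollary.** *The pair $(\mathcal P,L_0)$ determines a convex multiplicity free manifold up to isomorphism.*

*Proof:* Take two manifolds with the same pair. By Corollary 7.1 it suffices to compare their local data $(H_1,S_1)$ and $(H_2,S_2)$ at a point, which we may take to be $0$. By the two results above, the associated varieties are isomorphic. An isomorphism identifies their unique closed orbits and the normal bundles of these. So some $g\in K_{\mathbb C}$ conjugates $(H_{1,\mathbb C},S_1)$ into $(H_{2,\mathbb C},S_2)$.

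Since maximal compact subgroups are conjugate, we may assume $gH_1g^{-1}=H_2$. Write $g=k\exp(i\xi)$ with $k\in K$ and $\xi\in\mathfrak k$. By uniqueness of this decomposition, $H_1$ centralizes $\xi$. So $k$ conjugates $(H_1,S_1)$ into $(H_2,S_2)$. Isomorphic unitary modules are unitarily isomorphic, hence the two models are isomorphic. ∎
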